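# A quadratic refinement of duality for twisted Alexander polynomials, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl, Kim and Kitayama proved that twisted Alexander polynomials of self-dual representations are symmetric. We show that for symplectic representations Poincaré duality forces more: the product of the values at $1$ and $-1$ is determined, modulo squares, by an explicit boundary term. We prove that no further constraint exists for closed 3-manifolds or for parabolic representations of knots in $S^3$. As applications, we prove a conjecture of Silver and Williams, and the Dunfield–Friedl–Jackson genus conjecture for genus one knots whose trace field does not contain $\sqrt{-1}$.

## 1. Introduction

Throughout, $K$ is a field of characteristic $\neq2$ and $\Lambda=K[t^{\pm1}]$. We write $\doteq$ for equality up to a unit of $\Lambda$, and $\equiv$ for equality in $K^\times/K^{\times2}$. A bar denotes the involution $t\mapsto t^{-1}$, combined with complex conjugation when the representation is unitary.

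Let $N$ be a compact connected oriented 3-manifold with empty or toroidal boundary. Let $\phi\colon\pi_1N\to\mathbb Z$ be an epimorphism and $\alpha$ a representation of $\pi_1N$ on $V=K^d$. Put $\rho(g)=t^{\phi(g)}\alpha(g)$. The Reidemeister torsion $\tau(N,\rho)\in K(t)$ is the *twisted Alexander polynomial*.

### Previous results

The main theorem of Friedl, Kim and Kitayama [FKK, Theorem 1.1] concerns a $d$-dimensional representation $\varphi$ that is acyclic on $\partial N$, with dual $\varphi^\dagger$. It states that the sign-refined torsion for a $\mathrm{Spin}^c$ structure $\mathfrak s$ satisfies
$$\overline{\tau(N,\varphi,\mathfrak s)}=(-1)^{d\,b_0(\partial N)}\det\varphi(c_1(\mathfrak s))\;\tau(N,\varphi^\dagger,\mathfrak s).$$
This sharpens work of Turaev and of Hillman, Silver and Williams [HSW].

Suppose that $\alpha$ preserves a symplectic form $\omega$, as every $SL_2$-representation does. The theorem then says that
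$$T(t):=t^{\,d\phi(c_1(\mathfrak s))/2}\,\tau(N,\rho,\mathfrak s)\qquad\text{satisfies}\qquad T(t)=T(t^{-1}).\tag{1}$$
(If $T\ne0$, the boundary is automatically acyclic, by (T2) below.)

Later duality theorems treat other coefficients and non-acyclic torsion [No, NYW]. I know of two results on squares that go beyond symmetry.

* For **closed** $N$, Abdurrahman and Venkatesh [AV] express the torsion of a symplectic representation, modulo squares, by an étale Chern class.
* For parabolic representations of **2-bridge knots**, Silver and Williams [SW] determined the absolute norm of $T(1)$ and conjectured the form of the norm of $T(-1)$. Hirasawa and Murasugi [HM] proved the conjecture for representations pulled back from $(2,p)$-torus knots.

Converses to symmetry are known for untwisted polynomials: Seifert's theorem for knots (see [Le]), and [Al] for closed manifolds with $b_1=1$. I know of no earlier twisted characterization of the kind proved here.

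### New results

For $g\in Sp(V)$ let $V^g=\ker(1-g)$. The *Wall form* $w_g(x,y)=\omega((1-g)x,y)$ is a nondegenerate bilinear form on $V/V^g$.

On the $i$-th boundary torus choose a basis $\lambda_i,\mu_i$ with $\phi(\lambda_i)=0$ and $\phi(\mu_i)=n_i\ge0$. These elements act on $V$ through $\alpha$. Let $V_\pm$ denote $V$ with the action $\alpha\otimes(\pm1)^\phi$.

**Theorem A (refined duality).** *Let $\alpha$ be symplectic, and suppose $H_*(N;V_+)=H_*(N;V_-)=0$. Then, in addition to (1),*
$$T(1)\,T(-1)\equiv\prod_{n_i\text{ odd}}(-1)^{d/2}\,\det(w_{\lambda_i})\,\det\big(1-\mu_i^2\mid V^{\lambda_i}\big).$$

For closed $N$ the product is empty. That case is close to [AV], and the novelty in Theorem A is the formula with boundary. For a knot in $S^3$ and an $SL_2$-representation with $\operatorname{tr}\alpha(\lambda)\ne2$, it reads
$$T(1)\,T(-1)\equiv\operatorname{tr}\alpha(\lambda)-2.\tag{2}$$

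The next two theorems show that this refinement is the only thing missing from [FKK] in two basic settings.

**Theorem B (closed manifolds).** *Let $G$ be a group in the table, and let $0\neq P\in\Lambda$. The following are equivalent.*

1. *There are a closed $N$, an epimorphism $\phi$, and a representation $\alpha\colon\pi_1N\to G$, irreducible and nontrivial on $\ker\phi$, with $\tau(N,\rho)\doteq P$.*
2. *After multiplication by a unit of $\Lambda$, $P$ satisfies the condition in the table.*

| $G$ | Condition |
|---|---|
| $GL_d(K)$, $d\ge3$ | none |
| $O(d)$, $K=\mathbb R$, $d\geq 2$ | $\bar P=P$ |
| $U(d)$, $K=\mathbb C$ | $\bar P=P$ |
| $Sp_d(K)$, $d\ge2$ even | $\bar P=P$, and $P(1)P(-1)$ is a square in $K$ |

Here and below, zero counts as a square. An $SL_2$-representation of a knot group is *parabolic* if the meridian has trace $2$.

**Theorem C (a twisted Seifert theorem).** *Suppose $\operatorname{char}K\ne2,3$, and let $0\ne P\in\Lambda$ with $\bar P=P$. There is a knot in $S^3$ with a nonabelian parabolic $SL_2(K)$-representation such that $T\doteq P$ if and only if $-P(1)P(-1)$ is a square in $K$. Necessity also holds in characteristic $3$.*

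**Corollary D (the Silver–Williams conjecture** [SW, Conjecture 6.4; HM, Conjecture 10.1]**).** *Consider the parabolic representation of a 2-bridge knot defined by a root $u$ of its Riley polynomial. Let $m=[\mathbb Q(u):\mathbb Q]$, and let $D(t)$ be the product of the $m$ Galois conjugates of $T(t)$. Then $|D(-1)|=2^m n^2$ for an integer $n$. Moreover, $n$ is odd.*

Dunfield, Friedl and Jackson [DFJ] conjectured that the polynomial $\mathcal T_J$ of the lifted holonomy of a hyperbolic knot $J$ has degree $4\operatorname{genus}(J)-2$. This is known up to 15 crossings [DFJ], for families of 2-bridge knots [MT], and for libroid knots [AD].

**Corollary E.** *Let $J\subset S^3$ be a hyperbolic knot with trace field $k$. Then $-\mathcal T_J(1)\mathcal T_J(-1)$ is a nonzero square in $k$. If $\sqrt{-1}\notin k$, then $\mathcal T_J$ is nonconstant. If in addition $J$ has genus one, the genus conjecture holds for $J$.*

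The proof of Theorem A adapts the classical Seifert-matrix relation between discriminants and values at $\pm1$, as used by Levine and Milnor. The constructions adapt Levine's surgery proof of Seifert's theorem [Le].

## 2. Preliminaries

Write $V_\Lambda=V\otimes\Lambda$ and $V(t)=V\otimes K(t)$, both with the action $\rho$. We use four standard facts.

**(T1)** We have $\tau(N,\rho)\ne0$ exactly when $H_*(N;V_\Lambda)$ is torsion. In that case [Tu, Theorem 4.7],
$$\tau(N,\rho)\doteq\prod_k\big(\operatorname{ord}H_k(N;V_\Lambda)\big)^{(-1)^{k+1}}.$$

**(T2)** By Poincaré duality, a self-dual system over a field that is acyclic on $N$ is acyclic on $(N,\partial N)$, and hence on $\partial N$. If $\alpha$ is symplectic and $T\neq0$, duality and universal coefficients give
$$\operatorname{ord}H_k(N,\partial N;V_\Lambda)\doteq\overline{\operatorname{ord}H_{2-k}(N;V_\Lambda)}.$$

**(T3)** Consider torsions of based complexes with homology bases. In a compatibly based short exact sequence, $\tau(C)=\pm\tau(C')\tau(C'')\tau(\mathcal H)$, where $\mathcal H$ is the homology sequence. The dual of a complex of length two, with dual bases, has inverse torsion up to sign. Cellular torsion is invariant under subdivision up to sign. See [Mi] and [FKK, Lemmas 5.1 and 6.1]. The signs come from permuting or negating blocks of basis vectors. They are all $+1$ when the coefficient system and all homology groups have even dimension.

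**(T4)** If a central element of a group $\Gamma$ acts as $-1$ on a $K[\Gamma]$-module, the homology of $\Gamma$ with those coefficients vanishes. Indeed, that element acts on homology as both $1$ and $-1$.

**Lemma 1.** *Suppose $\alpha$ is symplectic, $\alpha(\ker\phi)$ fixes no nonzero vector, and $T\ne0$. Then $H_k(N;V_\Lambda)=0$ for $k\ne1$, and $T\doteq\operatorname{ord}H_1(N;V_\Lambda)$. For either sign, $T(\pm1)\ne0$ implies $H_*(N;V_\pm)=0$.*

*Proof.* The module $H_0(N;V_\Lambda)$ is the space of coinvariants of $\ker\phi$ on $V$. This is dual to the space of invariants, so it vanishes. Hence $H_0(N,\partial N;V_\Lambda)=0$, and (T2) gives $H_2(N;V_\Lambda)=0$. The module $H_3$ is both free and torsion, so it vanishes too. Now apply (T1). If $T(\pm1)\neq0$, then $t\mp1$ acts invertibly on $H_*(N;V_\Lambda)$, which gives the last claim. ∎

Let $f\in K(t)^\times$ satisfy $\bar f\doteq f$ and have no zero or pole at $\pm1$. Evaluating $\bar f=ct^kf$ at $\pm1$ shows that $c=1$ and that $k$ is even. So $f$ has a unit multiple $f_0$ with $\bar f_0=f_0$, unique up to a scalar. Define
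$$\sigma(f)=f_0(1)f_0(-1)\in K^\times/K^{\times2}.$$
Then $\sigma$ is multiplicative, and $\sigma(h\bar h)\equiv1$ for every $h$ with no zero or pole at $\pm1$.

For a nondegenerate bilinear form $b$ of even dimension $m$, put $\operatorname{disc}b=(-1)^{m/2}\det b$, modulo squares.

## 3. The discriminant of a surface

Let $\Sigma$ be a compact oriented surface, possibly disconnected, with a symplectic local system $V$. The intersection form $q$ on $H_1(\Sigma;V)$ is symmetric. Its radical is the image of $H_1(\partial\Sigma;V)$. Let $H(\Sigma)$ be the nondegenerate quotient.

Let $W$ be the direct sum of one fibre of $V$ for each boundary circle. Let $g\in Sp(W)$ be the direct sum of the boundary holonomies. The following lemma is in the spirit of Meyer's and Turaev's computations of the signature cocycle. For closed surfaces compare [AV].

**Lemma 2.** *If $\dim W^g$ is even, then $\dim H(\Sigma)$ is even and $\operatorname{disc}H(\Sigma)\equiv\operatorname{disc}w_g$.*

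*Proof.* Coefficients in $V$ are understood.

*Step 1: we may assume $H_0(\Sigma)=0$.* Let $\Sigma'$ be the connected sum of $\Sigma$ with a torus having holonomies $-1$ and $1$. This torus is acyclic. Write $\Sigma'=\Sigma_0\cup_cF_0$, where $\Sigma_0$ and $F_0$ are the punctured summands. By acyclicity, $H_1(c)\to H_1(F_0)$ is onto.

The image $U$ of $H_1(c)$ in $H_1(\Sigma')$ is isotropic. Its orthogonal complement is the kernel of the Mayer–Vietoris map to $H_0(c)$, so it equals the image of $H_1(\Sigma_0)$. Also, $H_1(\Sigma_0)\to H_1(\Sigma)$ is onto and preserves intersections.

Thus $H(\Sigma)\cong U_1^\perp/U_1$, where $U_1$ is the image of $U$ in $H(\Sigma')$. So $H(\Sigma')$ is the sum of $H(\Sigma)$ and hyperbolic planes, which have discriminant $1$. Doing this on every component makes $H_0$ vanish.

*Step 2: dimensions.* Now $\Sigma$ and $(\Sigma,\partial\Sigma)$ have homology only in degree one. With $W_g=\operatorname{coker}(1-g)$, the homology sequence is
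$$0\to W^g\to H_1(\Sigma)\to H_1(\Sigma,\partial\Sigma)\to W_g\to0.\tag{3}$$
The number $\chi(\Sigma)$ has the parity of the number of boundary circles, and $d$ is even. So $\dim H_1(\Sigma)=-d\chi(\Sigma)$ is congruent to $\dim W$ modulo $4$. Hence $\dim H(\Sigma)$ and $\dim W/W^g$ are even and congruent modulo $4$. It remains to compare determinants.

*Step 3: determinants.* Choose a basis $r$ of $W^g$ and extend it to a basis $(r,h)$ of $H_1(\Sigma)$. Let $Q$ be the Gram matrix of $q$ on $h$. Give $W_g$ the basis $r^*$ dual to $r$ under $\omega$. Give $H_1(\Sigma,\partial\Sigma)$ the basis $(r',h')$ dual to $(r,h)$ under intersection.

In (3), $h$ maps to $Qh'$ and $r'$ maps to $\pm r^*$. So (3) has torsion $(\det Q)^{\pm1}$. Use symplectic bases of $V$ to base the cellular complexes. All dimensions are even, so (T3), applied with dual cell decompositions, gives
$$\tau(\Sigma)\,\tau(\Sigma,\partial\Sigma)=1,\qquad \tau(\Sigma)=\tau(\partial\Sigma)\,\tau(\Sigma,\partial\Sigma)\,(\det Q)^{\pm1}.$$
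Therefore $\det Q\equiv\tau(\partial\Sigma)$.

The complex of $\partial\Sigma$ is $1-g\colon W\to W$. Extend $r$ to a basis $(b,r)$ of $W$, and lift $r^*$ to $W$. Then $\tau(\partial\Sigma)$ is the ratio of the symplectic volumes of the bases $((1-g)b,r^*)$ and $(b,r)$.

Modulo squares this ratio equals the product of the two volumes, which is the determinant of the $\omega$-pairing between the two bases. Since $\omega((1-g)b,r)=0$, the pairing matrix is block triangular. Its diagonal blocks are the matrix of $w_g$ and $\pm I$, the latter of even size. Hence $\tau(\partial\Sigma)\equiv\det w_g$. ∎

## 4. Proof of Theorem A

By (T2), both $V_+$ and $V_-$ are acyclic on each of $N$, $\partial N$ and $(N,\partial N)$.

Represent $\phi$ by a smooth map $N\to S^1$ that is linear on each boundary torus. Let $\Sigma$ be the preimage of a generic point. It meets the $i$-th torus in $n_i$ coherently oriented copies of $\lambda_i^{\pm1}$. Let $X$ be $N$ cut along $\Sigma$, with the two inclusions $i_\pm\colon\Sigma\to X$. Homology has coefficients in $V$ unless indicated.

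**Step 1: factoring $T$.** By acyclicity and Mayer–Vietoris, $i_+-i_-\colon H_k(\Sigma)\to H_k(X)$ is an isomorphism. The same holds for $\partial\Sigma\to X\cap\partial N$ and for the corresponding pairs. Therefore
$$\theta=(i_+-i_-)^{-1}i_+$$
is an endomorphism of the whole long exact sequence of $(\Sigma,\partial\Sigma)$.

For a space $E$ on which $\theta$ acts, put $p(E)=\det(\theta-t(\theta-1))$. This is multiplicative in exact sequences. The Mayer–Vietoris map over $\Lambda$ is $i_+-ti_-$. So $p(H_k(\Sigma))$ is the order of $H_k(N;V_\Lambda)$, and likewise for the boundary and for the pair. By acyclicity, none of these polynomials vanishes at $\pm1$.

Write $H=H(\Sigma)$. From (T1) and the exact sequence
$$0\to H_2(\Sigma)\to H_2(\Sigma,\partial\Sigma)\to H_1(\partial\Sigma)\to H_1(\Sigma)\to H\to0$$
we obtain
$$T\doteq\frac{p(H)\;p(H_1(\partial\Sigma))}{p(H_0(\Sigma))\;p(H_2(\Sigma,\partial\Sigma))}.\tag{4}$$
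By (T2) the denominator is, up to a unit, of the form $h\bar h$. It contributes nothing to $\sigma(T)$.

**Step 2: the boundary factor.** Put $r_i=\dim V^{\lambda_i}$ and $f_i(x)=\det(1-x\mu_i\mid V^{\lambda_i})$. If $n_i>0$, the first homology of the $i$-th torus with coefficients in $V_\Lambda$ is the cokernel of $1-t^{n_i}\mu_i$ on $V^{\lambda_i}\otimes\Lambda$. Tori with $n_i=0$ are acyclic. Thus
$$p(H_1(\partial\Sigma))\doteq\prod_{n_i>0}f_i(t^{n_i}).$$

The operator $\mu_i$ has the same characteristic polynomial on the kernel and on the cokernel of $1-\lambda_i$. These two spaces are dual under $\omega$, so $f_i$ is reciprocal. Since $f_i(t^{n_i})$ does not vanish at $\pm1$, its degree $n_ir_i$ is even, and
$$\sigma\big(f_i(t^{n_i})\big)\equiv(-1)^{n_ir_i/2}\cdot\begin{cases}\det(1-\mu_i^2\mid V^{\lambda_i})&n_i\text{ odd},\\ 1&n_i\text{ even}.\end{cases}\tag{5}$$

**Step 3: the interior factor.** For $x\in H_1(\Sigma)$, the definition of $\theta$ gives $i_+((\theta-1)x)=i_-(\theta x)$. The kernel of $H_1(\partial X)\to H_1(X)$ is isotropic. The two copies of $\Sigma$ in $\partial X$ are disjoint and oppositely oriented. Hence $q((\theta-1)x,(\theta-1)y)=q(\theta x,\theta y)$, that is,
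$$q(x,y)=q(\theta x,y)+q(x,\theta y).$$

Let $Q$ and $S$ be the matrices of $q(x,y)$ and $q(x,\theta y)$ on $H$. Then $Q=S+S^{\mathsf T}$ and
$$\det Q\cdot p(H)=\det(S+tS^{\mathsf T}).$$
At $t=1$ the right side is $\det Q$. At $t=-1$ it is the nonzero determinant of a skew-symmetric matrix, hence the square of a Pfaffian. It becomes symmetric after multiplication by $t^{-\dim H/2}$. Therefore $\sigma(p(H))\equiv\operatorname{disc}H$.

Since $\sum n_ir_i$ is even, Lemma 2 applies and gives
$$\sigma(p(H))\equiv\prod_i(-1)^{n_i(d-r_i)/2}\det(w_{\lambda_i})^{n_i}.\tag{6}$$
The orientation of $\lambda_i$ is irrelevant here, because $w_{\lambda^{-1}}=-w_\lambda^{\mathsf T}$ and $n_i(d-r_i)$ is even.

Substitute (5) and (6) into (4). A torus with $n_i$ even contributes a square. A torus with $n_i$ odd contributes the factor stated in the theorem. ∎

**Necessity in Theorem B.** Symmetry is [FKK, Theorem 1.2]. In the symplectic case, either $T(1)T(-1)=0$, or Lemma 1 and Theorem A show that $T(1)T(-1)$ is a nonzero square.

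**Necessity in Theorem C.** A nonabelian parabolic representation is irreducible, because unipotent $2\times2$ matrices with a common invariant line commute. The fixed space of $\ker\phi$ is invariant and is not all of $V$, so it is zero.

If $T(1)T(-1)\ne0$, Lemma 1 shows that $V_\pm$ are acyclic on $N$, and hence on $\partial N$. The longitude commutes with a nontrivial unipotent matrix, so its trace is $\pm2$. Trace $2$ would give a vector fixed by the boundary torus, contradicting acyclicity. So the trace is $-2$, and (2) gives $T(1)T(-1)\equiv-4\equiv-1$.

## 5. Tools for realization

Put $s=t+t^{-1}$ and $\delta=t-t^{-1}$, so that $\delta^2=s^2-4$. When the involution on $K$ is trivial, the symmetric elements of $\Lambda$ form $K[s]$ and the antisymmetric elements form $\delta K[s]$.

**Lemma 3.** *Let $P_0\in\{1,s\}$, $a\in K^\times$ and $0\ne P\in K[s]$. Suppose $P(1)P(-1)P_0(1)P_0(-1)$ is a square. Then there are $p\in\Lambda$ and $b\in K[s]$ such that the skew-hermitian matrix*
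$$S'=\begin{pmatrix}a\delta/P_0&p\\-\bar p&b\delta/a\end{pmatrix}$$
*satisfies $P_0\det S'\doteq P$.*

*Proof.* Rescale $P$ so that $P(\pm1)=P_0(\pm1)x_\pm^2$ with $x_\pm\in K$. Choose $p$ with $p(\pm1)=x_\pm$. Then $P-P_0p\bar p\in K[s]$ vanishes at $s=\pm2$, so it equals $b\delta^2$ for some $b\in K[s]$. ∎

Now suppose $H_*(N;V(t))=0$. Let $L$ be a framed knot in the interior of $N$, joined to the base point, with $\rho(L)=1$. Let $E$ be its exterior, $m$ its meridian and $l$ its framing curve. Both $\alpha$ and $\phi$ are trivial on the new boundary torus. They therefore extend to the surgered manifold $N_L$, and the image of $\rho$ is unchanged.

The boundary map identifies $V(t)=H_2(N,E;V(t))$ with $H_1(E;V(t))$, by $v\mapsto[m\otimes v]$. Define the *twisted self-linking matrix* $\ell(L)\in M_d(K(t))$ by
$$[l\otimes v]=[m\otimes\ell(L)v].$$
When $\alpha$ preserves a form, let $*$ denote the adjoint for its sesquilinear extension to $V(t)$. Thus $\rho(g)^*=\rho(g)^{-1}$.

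**Lemma 4.**

1. *If $\det\ell(L)\ne0$, then $\tau(N_L,\rho)\doteq\tau(N,\rho)\det\ell(L)$.*
2. *Take an arc with endpoints on $L$ that closes up along $L$ to an element $g\in\pi_1N$. Pushing the framed knot along the arc and through itself changes $\ell(L)$ by $\varepsilon(\rho(g)+\rho(g)^{-1})$. Here $\varepsilon=\pm1$ is the sign of the crossing change, which can be chosen freely. A full twist of the framing changes $\ell(L)$ by $\pm I$, according to its sign.*
3. *If $\alpha$ is symplectic and $\Omega$ is the matrix of $\omega$, then $\Omega\ell(L)$ is skew-hermitian. Modulo $\Lambda$, its entries are the Blanchfield pairings of the classes $[L\otimes e_i]\in H_1(N;V_\Lambda)$. This pairing is nonsingular if $H_*(\partial N;V_\Lambda)=0$.*

*Proof.* (1) Each of $(N,E)$ and $(N_L,E)$ has one relative 2-cell and one relative 3-cell, with zero twisted differential. The two maps from relative $H_3$ to $H_2(E)$ agree up to sign. The two maps from relative $H_2$ to $H_1(E)$ differ by $\ell(L)$. Apply multiplicativity of torsion to both pairs.

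(2) The vector $\ell(L)v$ is the twisted intersection with $L$ of a 2-chain in $N$ bounding $l\otimes v$. It changes only when $l$ passes through $L$. In the crossing change this happens twice, with the same sign, and with holonomies $\rho(g)$ and $\rho(g)^{-1}$. A framing twist replaces $l$ by $l\pm m$.

(3) Pairing these intersections by $\omega$ gives the twisted linking pairing of disjoint 1-cycles. Linking in dimension three is symmetric and $\omega$ is skew, so this pairing is skew-hermitian. Its reduction modulo $\Lambda$ is the Blanchfield pairing. The adjoint of the latter, with coefficients $V_\Lambda$, is
$$H_1(N)\to H_1(N,\partial N)\cong H^2(N)\cong\overline{\operatorname{Hom}_\Lambda(H_1(N),K(t)/\Lambda)}.$$
The first map is an isomorphism when the boundary is acyclic over $\Lambda$. ∎

## 6. Sufficiency in Theorem B

Let $G\times\langle t\rangle$ act on $V_\Lambda$ in the obvious way, and call this action $\rho$ as well. For $y\in\mathbb Z[G\times\langle t\rangle]$, let $\bar y$ be obtained by inverting the group elements.

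**Claim.** *Every nonzero polynomial $\det(\rho(y)+\rho(\bar y))$ is realized.*

Choose $g_1,\dots,g_k\in G$ that span $M_d(K)$ over $K$ and include all elements of $G$ occurring in $y$. Let $F$ be a closed surface of genus $k+1$. Its fundamental group maps onto a free group of rank $k+1$. Send the free generators to $t,g_1,\dots,g_k$.

On $N=S^1\times F$, send the circle factor to $-I\in G$. This defines $\alpha$ and $\phi$, and $\alpha$ is irreducible and nontrivial on $\ker\phi$. By (T4), $H_*(N;V_\Lambda)=0$, so $\tau(N,\rho)\doteq1$.

A small zero-framed unknot has $\ell=0$. By Lemma 4(2), crossing changes turn it into a null-homotopic framed knot $L$ with $\ell(L)=\rho(y)+\rho(\bar y)$. Lemma 4(1) proves the claim.

**The linear case.** Let $E_{ij}$ denote the matrix units. For distinct $i,j,k$ take
$$g=I+xE_{ij},\qquad h=I+E_{jk},\qquad y=(g-1)(h-1)t^n.$$
Then $\rho(y)=xt^nE_{ik}$ and $\rho(\bar y)=xt^{-n}E_{jk}E_{ij}=0$. Taking sums, we obtain every matrix over $\Lambda$ with zero diagonal. A cyclic permutation matrix with one nonzero entry replaced by $P$ has determinant $\pm P$.

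**The other cases.** In each of them the $\mathbb Z$-span of $G$ is all of $M_d(K)$.

* For $U(d)$, sums of unit scalars give all of $\mathbb C$, and $U(d)$ spans $M_d(\mathbb C)$ over $\mathbb C$.
* For $O(2)$, sums of rotations give all complex-linear maps of $\mathbb R^2$, and sums of reflections give all antilinear ones. For larger $d$, use $(g\oplus I)-((-g)\oplus I)$ in each coordinate plane.
* For $Sp_d(K)$, transvections show that the span contains every map $x\,\omega(v,\cdot)v$ with $x\in K$. Products of two such maps span $M_d(K)$ additively.

Hence every matrix $A=A^*$ over $\Lambda$ equals $\rho(y)+\rho(\bar y)$ for some $y$: choose $\rho(y)=A/2$.

For $O(d)$ and $U(d)$ take $A=\operatorname{diag}(P,1,\dots,1)$. For $Sp_d(K)$, split off a symplectic plane with Gram matrix $\Omega$ and take $A=\Omega^{-1}S'\oplus I_{d-2}$, where $S'$ comes from Lemma 3 with $P_0=a=1$. ∎

## 7. Sufficiency in Theorem C

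Here the ambient manifold must remain $S^3$. We start from the trefoil, enlarge the image of its representation without changing the twisted homology, and perform one surgery on an unknot.

Write $U_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. The trefoil group $\langle a,b\mid aba=bab\rangle$ has the parabolic representation
$$a\mapsto U_1,\qquad b\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
Fox calculus gives
$$T\doteq\frac{\det\rho(1-b+ab)}{\det\rho(1-b)}=1+t^2\doteq s.$$
The longitude $(ab)^3a^{-6}$ maps to $-U_c$ with $c=-6$. Our assumption on the characteristic ensures $c\ne0$.

Call a knot $J\subset S^3$ with a nonabelian $SL_2(K)$-representation *basic* if $\alpha(\mu)=U_1$, $\alpha(\lambda)=-U_c$ and $T\doteq s$. Let $N$ be its exterior and $\pi=\pi_1N$. Then $H_*(\partial N;V_\Lambda)=0$. By Lemma 1, and because $t^2+1$ is squarefree, $H_1(N;V_\Lambda)\cong\Lambda/(s)$.

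**Lemma 5 (enlarging the image).** *Let $(J,\alpha)$ be basic and let $\Theta\subset M_2(\Lambda)$ be finite. There is a basic $(J',\alpha')$ such that $-I\in\rho'(\pi')$ and $\Theta\subset\rho'(\mathbb Z[\pi'])$.*

*Moreover, suppose $L\subset N$ has $\rho(L)=1$ and is a $+1$-framed unknot in $S^3$. Then $J'$ can be chosen so that its exterior contains a knot with these same properties and the same matrix $\ell(L)$.*

*Proof.* Consider the trefoil representation
$$a\mapsto-U_c,\qquad b\mapsto-\begin{pmatrix}1&0\\-c^{-1}&1\end{pmatrix}.$$
The central element $(ab)^3$ maps to $-I$, so the exterior is acyclic by (T4). The mirror trefoil has the same group, meridian and representation, with inverse longitude. Conjugation by any $U_x$ leaves the peripheral matrices unchanged.

Let $Y\subset K$ be a finite set containing $0$. For each $y\in Y$ take a trefoil and its mirror, with the representation conjugated by $U_{cy}$. Let $C$ be the connected sum of all these knots, with exterior $E_C$ and the resulting representation $\beta$. Its meridian maps to $-U_c$ and its longitude to $I$. The decomposing annuli are acyclic, so $E_C$ is acyclic.

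The ring $\beta(\mathbb Z[\pi_1E_C])$ contains $cE_{12}$ and $c^{-1}E_{21}$, and hence $E_{11}$. It also contains
$$E_{11}\,U_{cy}(c^{-1}E_{21})U_{cy}^{-1}\,E_{11}=yE_{11}\qquad(y\in Y).$$
For suitable $Y$ it therefore contains any prescribed finite subset of $M_2(K)$. Choose $Y$ so that it contains $U_1^{-k}A_k$ for every coefficient $A_k$ of every element $\sum A_kt^k$ of $\Theta$.

Choose a curve $\eta\subset N$ homotopic to the longitude of $J$. By crossing changes of $\eta$ with itself and with $L$, arrange that $\eta\cup L$ is an unlink in $S^3$. Replace a tubular neighbourhood of $\eta$ by $E_C$, gluing the meridian of $C$ to the longitude of $\eta$, and the longitude of $C$ to the meridian of $\eta$.

This is the usual satellite construction. The ambient manifold is again $S^3$, and $L$ remains a $+1$-framed unknot. Let $J'$ be the image of $J$. The representations $\alpha$ and $\beta$ agree on the gluing torus, and $\phi$ extends by zero.

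The removed solid torus, its boundary and $E_C$ are all acyclic over $\Lambda$. By Mayer–Vietoris, the twisted homology of $N$ and of $N\setminus L$ is unchanged, compatibly with the classes that define $\ell(L)$. So $(J',\alpha')$ is basic and $\ell(L)$ is unchanged. Finally, $-I$ lies in the image of $\beta$, and $A_kt^k=\rho'(\mu)^k\,U_1^{-k}A_k$. ∎

Now let $P$ satisfy the condition of Theorem C.

**Step 1: choosing an unknot.** By Lemma 5, take a basic knot for which $\Gamma=\rho(\pi)$ contains $-I$ and $\rho(\mathbb Z[\pi])$ contains all the $E_{ij}$. Put $M=H_1(N;V_\Lambda)\cong\Lambda/(s)$. Each $\gamma\in\ker\rho$ defines a $\Lambda$-linear map
$$f_\gamma\colon V_\Lambda\to M,\qquad v\mapsto[\gamma\otimes v].$$
We have $f_{\gamma\gamma'}=f_\gamma+f_{\gamma'}$ and $f_{g^{-1}\gamma g}=f_\gamma\circ\rho(g)$. So these maps form a group that is closed under precomposition with the $E_{ij}$.

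By (T4), $H_1(\Gamma;V_\Lambda)=0$. The five-term exact sequence for $\pi\to\Gamma$ then shows that the images of the $f_\gamma$ generate $M$. Hence the additive subgroup $\{f_\gamma(e_1)\}$ generates $M$ over $\Lambda$.

The module $M$ has at most two maximal submodules, and no group is the union of two proper subgroups. So some $f_\gamma(e_1)$ generates $M$. Precomposing with $E_{11}$, we may also assume $f_\gamma(e_2)=0$. Using crossing changes, represent $\gamma$ by a curve $L$ that is unknotted in $S^3$. Give it framing $+1$.

**Step 2: choosing the target matrix.** Put $S=\Omega\ell(L)$. By Lemma 4(3), every entry of $S$ except $S_{11}$ lies in $\Lambda$, while $sS_{11}\in\Lambda$ and $S_{11}\notin\Lambda$. Since $sS_{11}$ is antisymmetric, there is $a_0\in K^\times$ with $S_{11}-a_0\delta/s\in\Lambda$.

We have $s(1)s(-1)=-4$, so Lemma 3 applies with $P_0=s$ and $a=a_0$. It gives $S'$ with $s\det S'\doteq P$. The matrix
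$$B=\Omega^{-1}(S'-S)$$
has entries in $\Lambda$ and satisfies $B^*=B$.

Apply Lemma 5 again, keeping $\ell(L)$ fixed. We may then assume that $B/4=\rho(y)$ and $\rho(z)=-I$ for some $y\in\mathbb Z[\pi]$ and $z\in\pi$. The element $y(1-z)$ has augmentation zero, so it equals $\sum_j\varepsilon_j(g_j-1)$ with $\varepsilon_j=\pm1$ and $g_j\in\pi$. Its image under $\rho$ is $B/2$. Adding the adjoint gives
$$B=\sum_j\varepsilon_j\big(\rho(g_j)+\rho(g_j)^{-1}-2I\big).\tag{7}$$

**Step 3: changing $\ell(L)$ while keeping $L$ unknotted.** Fix $g\in\pi$ and $\varepsilon=\pm1$. Put a small kink in $L$, chosen so that changing its crossing has sign $\varepsilon$. This crossing change takes place along a short framed arc, and its result is again an unknot.

Keeping $L$ fixed, push fingers of that arc across $J$. This does not change the isotopy class in $S^3$ of $L$ together with the arc, so the crossing change still yields an unknot. Each finger inserts an arbitrary conjugate of $\mu^{\pm1}$ into the element of $\pi$ determined by the arc. Since $\mu$ normally generates $\pi$, we can make this element equal to $g$.

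Perform the crossing change. It alters the ordinary framing by $2\varepsilon$, so twist the framing back to $+1$. By Lemma 4(2), the net change of $\ell(L)$ is $\varepsilon(\rho(g)+\rho(g)^{-1}-2I)$.

Doing this for each term of (7) gives a $+1$-framed unknot $L'$ with $\rho(L')=1$ and $\ell(L')=\Omega^{-1}S'$. Surgery on $L'$ returns $S^3$. So $N_{L'}$ is the exterior of a knot in $S^3$, and it carries a nonabelian parabolic representation. By Lemma 4(1), its polynomial is $T\doteq s\det S'\doteq P$. ∎

## 8. Proofs of the corollaries

**Proof of Corollary D.** The knot group has a presentation $\langle a,b\mid ha=bh\rangle$ whose 2-complex is homotopy equivalent to $N$. The representation is
$$\alpha(a)=U_1,\qquad\alpha(b)=\begin{pmatrix}1&0\\u&1\end{pmatrix}.$$
By Riley [Ri], $u$ is an algebraic integer and $\alpha(\lambda)=-U_x$ for some $x\in R:=\mathbb Z[u]$. The relation $ha=bh$ forces
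$$\alpha(h)=\begin{pmatrix}0&v\\uv&*\end{pmatrix},\qquad uv^2=-1,$$
so $u$ and $v$ are units of $R$.

We first show that $T(1)\in2R^\times$, which refines the norm computation of [SW]. In the twisted complex $R^2\to R^4\to R^2$, the last map is onto. Its kernel has basis $a\otimes e_1$, $b\otimes e_2$. The first map is therefore given by a $2\times2$ matrix $A$ presenting $H_1(N;R^2)$, and $T(1)$ is a unit of $R$ times $\det A$.

Conjugation by $h$ gives $[a\otimes e_1]=uv\,[b\otimes e_2]$, so $H_1(N;R^2)$ is cyclic. Thus it is isomorphic to $R/(\det A)$. Conjugation by $\lambda$ gives $[a\otimes e_1]=-[a\otimes e_1]$. Hence $\det A$ divides $2$.

Conversely, $\det A$ annihilates $\operatorname{coker}A^{\mathsf T}\cong H^2(N;R^2)\cong H_1(N,\partial N;R^2)$. Since $H_0(N;R^2)=0$, this module maps onto $H_0(\partial N;R^2)=R/2R$. So $2$ divides $\det A$, and $T(1)\in2R^\times$.

By Fox calculus, $T$ is a Laurent polynomial over $R$ divided by $(t-1)^2$. It is a Laurent polynomial by Lemma 1, so its coefficients lie in $R$. By symmetry $T\in R[s]$, and therefore $T(1)-T(-1)\in4R$. It follows that
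$$-T(-1)/T(1)\in1+2R.$$
By the necessity part of Theorem C, this element equals $\nu^2$ for some $\nu\in\mathbb Q(u)$. Then $\nu$ is an algebraic integer, and its norm $n$ is odd. Taking norms gives $|D(-1)|=|D(1)|\,n^2=2^mn^2$. ∎

**Proof of Corollary E.** Use the lift of the holonomy with meridian trace $2$. Conjugate two noncommuting meridians to $a=U_1$ and $b=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$. Then $u\in k$, and $I,a,b,ab$ is a basis of $M_2(k)$. Nondegeneracy of the trace pairing shows that the whole image lies in $SL_2(k)$.

By [DFJ, §1], $\mathcal T_J$ does not vanish at any root of unity, and $\deg\mathcal T_J\le4\operatorname{genus}(J)-2$. Theorem C now shows that $-\mathcal T_J(1)\mathcal T_J(-1)$ is a nonzero square in $k$.

If $\mathcal T_J$ is constant, this makes $-1$ a square in $k$. So when $\sqrt{-1}\notin k$, symmetry gives $\deg\mathcal T_J\ge2$. In genus one this meets the upper bound. ∎

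For example, the figure-eight knot has $\mathcal T_J=t-4+t^{-1}$ and $k=\mathbb Q(\sqrt{-3})$, and $-\mathcal T_J(1)\mathcal T_J(-1)=-12=(2\sqrt{-3})^2$.

The condition $\sqrt{-1}\notin k$ cannot be dropped for general parabolic representations. By Theorem C, when $\operatorname{char}K\ne2,3$, some knot has a nonabelian parabolic $SL_2(K)$-representation with $T\doteq1$ if and only if $-1$ is a square in $K$.
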